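\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=80pt]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
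\DeclareMathOperator{\diag}{diag}

\title{The range of homology and $K$-theory for Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which graded groups arise as Putnam's homology of a mixing Smale space, which C$^*$-algebras arise from its unstable equivalence relation, and which power series arise as its zeta function.
In each case the answer consists of a finiteness condition and a Perron--Frobenius condition.
All of these C$^*$-algebras and zeta functions already come from Smale spaces with totally disconnected stable sets.
\end{abstract}

\subjclass[2020]{37D20; 46L35, 46L80, 37C30}
\keywords{Smale space, groupoid homology, $K$-theory, Elliott invariant, zeta function.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we find all possible values of three basic invariants of a mixing Smale space: Putnam's homology groups, the C$^*$-algebra of the unstable equivalence relation, and the zeta function.

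Smale spaces are Ruelle's topological axiomatization of hyperbolic basic sets \cite{Rue}.
The zero-dimensional ones are the shifts of finite type.
For these, all three invariants can be read off from Krieger's dimension group and its automorphism \cite{Kri80}, and the question of which values occur is classical.
Handelman related the dimension groups to integer matrices with a dominant eigenvalue \cite{Han}.
Kim, Ormes, and Roush \cite{KOR} described the zeta functions, by proving the spectral conjecture of Boyle and Handelman \cite{BH} over the integers.

For a general Smale space $(X,\phi)$ the dimension group has two successors: the homology $H^s_\bullet(X,\phi)$ of \cite{Put14}, and the $K$-theory of the algebra $C^*(R^u(X,\phi))$ of \cite{Put96}.
When the stable sets are totally disconnected, Proietti and Yamashita \cite{PY2} connected them by a spectral sequence and identified the former with groupoid homology.
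In \cite{PY3} they extended this identification to all non-wandering Smale spaces, and proved that the $K$-groups have finite rank, as conjectured in \cite{KPW}.
In the mixing case the algebras are classifiable and have real rank zero \cite{DS,DGY}.
As observed in \cite{PY3}, finiteness of the rank shows that they do not exhaust this class, which raises the question of which algebras they are.

The values known to occur come from particular families, such as substitution tilings \cite{AP}, self-similar groups \cite{Nek09}, and expanding maps of flat manifolds \cite{Dee}.
The work closest to ours is Putnam's construction of binary factors \cite{Put24}.
From one graph embedded twice in another it produces a Smale space whose homology consists of the two dimension groups, in adjacent degrees.
See \cite{DPS} for applications of these spaces to Kirchberg algebras.

Let us call an abelian group \emph{stationary} if it is the inductive limit of a finitely generated abelian group under a single endomorphism.
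By a \emph{Krieger group} we mean the dimension group $D$ of an infinite mixing shift of finite type.
It comes with a Perron--Frobenius functional $\tau_D\colon D\to\R$.

\begin{theoremA}[Corollary \ref{cor:groups}]\label{thm:A}
A graded abelian group $(H_k)_{k\in\Z}$ is the stable homology of an infinite mixing Smale space if and only if each $H_k$ is stationary, all but finitely many vanish, and $H_0$ modulo torsion is isomorphic to a Krieger group.
\end{theoremA}

Thus the groups in different degrees, positive or negative, are independent of each other, and arbitrary finite torsion occurs in every degree.

We call a C$^*$-algebra \emph{classifiable} if it is unital, simple, separable, infinite-dimensional, of finite nuclear dimension, and satisfies the UCT.

\begin{theoremA}[Section \ref{sec:algebras}]\label{thm:B}
The following conditions on a separable C$^*$-algebra $A$ are equivalent.
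\begin{enumerate}
\item $A$ is stably isomorphic to $C^*(R^u(X,\phi))$ for an infinite mixing Smale space $(X,\phi)$.
\item The same holds with $X$ of dimension at most $3$ and with totally disconnected stable sets.
\item $A$ is stably isomorphic to a classifiable algebra $A_0$ with a unique tracial state $\tau$, such that $K_1(A_0)$ is stationary and $K_0(A_0)$ is the direct sum of a finite group and a Krieger group $D$, on which $\tau$ is a positive multiple of $\tau_D$.
\end{enumerate}
\end{theoremA}

Both results follow from a finer one, which also describes the action of $\phi$ on homology and $K$-theory up to passing to a power (Theorems \ref{thm:necessary} and \ref{thm:realization}, and Corollary \ref{cor:K}).
The power cannot be dropped, because the Lefschetz formula has to return nonnegative numbers of periodic orbits.
We do not determine the exact range of the action itself.
For zeta functions, however, we show that this nonnegativity is the only further constraint.

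\begin{theoremA}[Section \ref{sec:zeta-proof}]\label{thm:C}
Let $(o_n)_{n\ge1}$ be nonnegative integers, and put $\zeta(z)=\prod_n(1-z^n)^{-o_n}$.
There is an infinite mixing Smale space with exactly $o_n$ orbits of length $n$ for every $n$ if and only if $\zeta$ is rational and, for some $\lambda>1$, has a simple pole at $1/\lambda$ and no other zero or pole in the disc $|z|\le1/\lambda$.
In that case the stable sets can be taken to be totally disconnected.
\end{theoremA}

Our examples for Theorems \ref{thm:A} and \ref{thm:B} are orbit spaces of contracting correspondences, in the spirit of \cite{IS,Nek14}.
The main point is that every integral linear combination of certain correspondences on products of graphs can be turned into a positive one, at a cost which is visible only in degree zero.
The dominant eigenvalue then absorbs this cost.
For a single circle, the use of winding numbers of both signs goes back to constructions such as Katsura's \cite{Kat}.
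The restrictions on $K$-theory come from a refinement of the simplicial method of \cite{PY3}.
For Theorem \ref{thm:C} we combine \cite{KOR} with a gluing result related to \cite{Put24}: two disjoint copies of an irreducible graph in a primitive graph can always be identified so as to give a Smale space.

Section \ref{sec:prelim} collects the background, and Section \ref{sec:restrictions} establishes the restrictions on the invariants.
In Section \ref{sec:correspondences} we build Smale spaces from correspondences and compute their invariants, which leads to Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:realization}.
Section \ref{sec:zeta} deals with zeta functions, and Section \ref{sec:examples} contains a few examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stationary modules}

Put $\Lambda=\Z[t,t^{-1}]$.
If $\alpha$ is an endomorphism of an abelian group $A$, then $\varinjlim(A,\alpha)$ is a $\Lambda$-module on which $t$ acts as $\alpha$.
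A $\Lambda$-module is \emph{stationary} if it has this form with $A$ finitely generated.
Equivalently, it is finitely generated and annihilated by a monic polynomial in $\Z[t]$; one can then take for $A$ the $\Z[t]$-span of a finite generating set.
The \emph{eigenvalues} of a stationary module $M$ are those of $t$ on $M\otimes\bC$.
We call $M$ \emph{$\lambda$-small} if they all have modulus less than $\lambda$.
Since $\Lambda$ is Noetherian, both the stationary and the $\lambda$-small modules are closed under submodules, quotients, and extensions.

\begin{defi}
A $\Lambda$-module $M=\bigoplus_kM_k$, graded by $\Z$ or $\Z/2$, is a \emph{Perron module with root $\lambda>1$} if it is stationary, $\lambda$ is an algebraically simple eigenvalue of $M$ occurring in $M_0$, and all other eigenvalues have modulus less than $\lambda$.
\end{defi}

We write $M^{(N)}$ for the group $M$ with $t$ acting as $t^N$, and $\Tor M$ for its torsion subgroup.

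\begin{lemm}\label{lem:split}
If $M$ is stationary, then $\Tor M$ is finite, and for some $N\ge1$ we have $M^{(N)}\simeq(M/\Tor M)^{(N)}\oplus\Tor M$ with $t$ acting trivially on the second summand.
\end{lemm}

\begin{proof}
Write $M=\bigcup_nt^{-n}A$ with $A$ finitely generated and $tA\subseteq A$.
Then $t$ is bijective on the finite group $\Tor A$, so $\Tor M=\Tor A$.
This finite pure subgroup is a direct summand as a group.
A projection onto it factors through the finite group $M/eM$, where $e=|\Tor M|$.
It suffices to take $N$ such that $t^N$ is trivial on $M/eM$ and on $\Tor M$.
\end{proof}

The next lemma is a form of a result of Handelman \cite{Han}.

\begin{lemm}\label{lem:positive}
Let $M$ be a torsion-free Perron module with root $\lambda$, concentrated in degree $0$.
For every large $n$ there is $c>0$ such that, for every large $N$, we have $M^{(N)}\simeq\varinjlim(\Z^n,A_N)$ for an integer matrix $A_N$ with all entries at least $c\lambda^N$.
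\end{lemm}

\begin{proof}
Write $M=\varinjlim(L,\alpha)$ with $L$ free.
There are $v\in L\otimes\R$, $\tau\colon L\to\R$, and $1<\rho<\lambda$ with $\tau(v)=1$ and $\alpha^N=\lambda^Nv\otimes\tau+O(\rho^N)$.
The lattice points in the half-space $\tau>0$ generate $L$, and their positive real combinations fill this half-space.
So for every large $n$ we can find generators $g_1,\dots,g_n$ of $L$ with $\tau(g_i)>0$, and numbers $w_i>0$, such that $v=\sum_iw_ig_i$.
Let $\pi\colon\Z^n\to L$ be the corresponding surjection, and let $j$ be a section.
Choose $k_N\in\Hom(L,\ker\pi)$ at a bounded distance from $\lambda^N(w-jv)\otimes\tau$, and put $j_N=j\alpha^N+k_N$.
Then $\pi j_N=\alpha^N$, so $A_N=j_N\pi$ has the same inductive limit as $\alpha^N$.
Its entries are $\lambda^Nw_i\tau(g_l)+O(\rho^N)$.
\end{proof}

\subsection{Smale spaces}

We follow the conventions of \cite{Put14}.
In particular, $[x,x']$ lies in the local stable set of $x$ and in the local unstable set of $x'$, and Smale spaces may have wandering points.
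We write $h(X)$ for the topological entropy.
The following facts will be used freely.

\begin{itemize}
\item[(S1)] A homeomorphism $\phi$ of a compact metric space is a Smale space for some compatible metric if it is expansive and has \emph{local product structure}.
The latter means that for each $\epsilon>0$ and all sufficiently close $x,x'$ there is $x''$ with $d(\phi^nx'',\phi^nx)\le\epsilon$ and $d(\phi^{-n}x'',\phi^{-n}x')\le\epsilon$ for all $n\ge0$ \cite{Fri83,Omb}.

\item[(S2)] The chain recurrent set of a Smale space is a finite disjoint union of irreducible Smale spaces, which we call its \emph{pieces}.
The sets $W^u(Z')$, consisting of the points unstably equivalent to a point of a piece $Z'$, partition the space, and $W^u(Z')\cap W^s(Z')=Z'$ \cite[Chapter 3]{AH}.
The relation ``the closure of $W^u(Z')$ meets $W^u(Z'')$'' generates a partial order on the pieces, as one sees from a complete Lyapunov function.

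\item[(S3)] An irreducible Smale space is a finite union of cyclically permuted clopen sets on which the return map is mixing.
The unstable sets of the points of any orbit have dense union, and proper closed invariant subsets have strictly smaller entropy \cite[Chapter 7]{Rue}.

\item[(S4)] A $u$-resolving factor map of Smale spaces has fibers of bounded cardinality, so it preserves the entropy of closed invariant sets.
It is $u$-bijective if its domain is non-wandering.
Every non-wandering Smale space is a $u$-bijective factor of a Smale space with totally disconnected stable sets.
Fiber products of Smale spaces are Smale spaces, and $u$-bijectivity is preserved by base change.
The same statements hold with $s$ and $u$ exchanged \cite[Sections 2.4--2.6]{Put14}.
\end{itemize}

\subsection{Homology and $K$-theory}

Let $(X,\phi)$ be non-wandering.
Restricting the unstable equivalence relation $R^u(X,\phi)$ to the stable sets of finitely many periodic orbits, at least one in each piece, we get an amenable principal étale groupoid $G$ which is Morita equivalent to $R^u(X,\phi)$ \cite{PS}.
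We abbreviate $K_\bullet(C^*(R^u(X,\phi)))$ to $K^s_\bullet(X,\phi)$.
\emph{All invariants of $(X,\phi)$ are regarded as $\Lambda$-modules, with $t$ induced by $\phi^{-1}$.}
For a shift of finite type $\Sigma$, the dimension group $D^s(\Sigma)$ is then the stationary module defined by an adjacency matrix.

Let $Y\to X$ be an $s$-bijective and $Z\to X$ a $u$-bijective factor map, where $Y$ has totally disconnected unstable sets and $Z$ has totally disconnected stable sets.
The fiber product $\Sigma_{L,M}$ over $X$ of $L+1$ copies of $Y$ and $M+1$ copies of $Z$ is a shift of finite type, with an action of $S_{L+1}\times S_{M+1}$.

\begin{theo}[{\cite[Chapters 5 and 6]{Put14}}]\label{thm:putnam}
For any such $Y$ and $Z$, the module $H^s_\bullet(X,\phi)$ is the homology of a double complex with finitely many nonzero terms $C_{L,M}$, placed in degree $L-M$.
Here $C_{0,0}=D^s(\Sigma_{0,0})$, and $C_{L,M}$ is a subquotient of $D^s(\Sigma_{L,M})$ on which $S_{L+1}\times S_{M+1}$ acts by the product of the signs.
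The number of fixed points of $\phi^n$ is the alternating sum of the traces of $t^n$ on $H^s_k(X,\phi)\otimes\bC$.
\end{theo}

In particular $H^s_\bullet(X,\phi)$ is $\lambda$-small for every $\lambda>e^{h(X)}$.
Homology of étale groupoids is taken in the sense of Crainic and Moerdijk \cite{CM}.

\begin{theo}[{\cite[Theorem 4.1]{PY2}, \cite[Theorem A]{PY3}}]\label{thm:comparison}
We have $H^s_\bullet(X,\phi)\simeq H_\bullet(G,\Z)$.
\end{theo}

\begin{theo}[{\cite{PY1}, \cite[Corollary 3.3]{PY2}; see also \cite{BP}}]\label{thm:ss}
Let $G$ be a second countable, locally compact Hausdorff, amenable, principal étale groupoid, and let $A$ be a separable $G$-C$^*$-algebra.
There is a convergent spectral sequence
\[
E^1_{pq}=K_q\bigl(C_0(G^{(p)})\otimes_{C_0(G^{(0)})}A\bigr)\Rightarrow K_{p+q}(G\ltimes A)\qquad(p\ge0).
\]
If $G^{(0)}$ is totally disconnected, then $E^2_{pq}=H_p(G,K_q(A))$.
\end{theo}

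These constructions are natural for isomorphisms of the data from which they are made.
Since $\phi$ acts on $Y$, $Z$, and our transversals, all the resulting maps are $\Lambda$-linear.

\section{Restrictions on the invariants}\label{sec:restrictions}

Throughout this section $(X,\phi)$ is an infinite mixing Smale space and $\lambda=e^{h(X)}>1$.

\begin{theo}\label{thm:necessary}
Both $H^s_\bullet(X,\phi)$ and $K^s_\bullet(X,\phi)$ are Perron modules with root $\lambda$.
\end{theo}

We first need good covers of $X$.
Given a $u$-bijective factor map $g\colon Z\to X$, let $Z_k$ be the fiber product of $k+1$ copies of $Z$ over $X$, and let $Z_k^\circ\subseteq Z_k$ be the set of tuples with distinct entries.
Call $x\in X$ \emph{generic} if both its forward and its backward orbit accumulate at every point.
Such points exist by Baire's theorem.

\begin{lemm}\label{lem:pieces}
The set $Z_k^\circ$ is the union of the sets $W^u(Z')$ for the pieces $Z'$ of $Z_k$ contained in $Z_k^\circ$.
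If $g$ has a one-point fiber, then for $k\ge1$ these pieces satisfy $h(Z')<h(X)$, and every generic point has a one-point fiber.
\end{lemm}

\begin{proof}
As $g$ is injective on unstable sets, the closed invariant set $\{z_i=z_j\}$ is a union of unstable sets of $Z_k$.
By (S3) it contains every piece that it meets, and the first claim follows from (S2).

Suppose that $x_0$ has a one-point fiber.
For $k\ge1$, the image of a piece in $Z_k^\circ$ misses $x_0$, so its entropy is less than $h(X)$.
If a generic point had two preimages, the piece to which this pair is backward asymptotic would lie in $Z_1^\circ$ and map onto $X$, a contradiction.
\end{proof}

Note that an irreducible Smale space which factors onto $X$ with a one-point fiber is mixing.
Indeed, if it has $p$ cyclic components, then each of them maps onto $X$ because $\phi^p$ is transitive, so $p=1$.

\begin{lemm}\label{lem:cover}
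There is a $u$-bijective factor map $g\colon Z\to X$ with a one-point fiber, such that $Z$ is mixing and has totally disconnected stable sets.
\end{lemm}

\begin{proof}
Start with any $g\colon Z\to X$ given by (S4), and let $x_0$ have the least number $r$ of preimages.
A point of $Z_{r-1}^\circ$ over a generic point is backward asymptotic to a piece $Z'\subseteq Z_{r-1}^\circ$, which then maps onto $X$.
The stabilizer $S\subseteq S_r$ of $Z'$ acts freely on it.
Hence $Z'/S$ is an irreducible Smale space with totally disconnected stable sets.
The map $Z'/S\to X$ is $u$-resolving, and therefore $u$-bijective.
Two points of $Z'$ over $x_0$ differ by a permutation, which belongs to $S$ because distinct pieces are disjoint.
So $x_0$ has just one preimage in $Z'/S$.
\end{proof}

\subsection{Homology}

\begin{proof}[Proof of Theorem \ref{thm:necessary} for $H^s_\bullet$]
Choose $Z$ by Lemma \ref{lem:cover}, and $Y$ by the same lemma for $\phi^{-1}$.
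A generic point has exactly one preimage in $\Sigma_{L,M}$.
So exactly one piece of $\Sigma_{L,M}$ maps onto $X$.
This piece is mixing with entropy $\log\lambda$, and the others have smaller entropy.
Thus $\lambda$ is a simple eigenvalue of $D^s(\Sigma_{L,M})$, and all other eigenvalues have smaller modulus.

Present $\Sigma_{L,M}$ by a graph on which $S_{L+1}\times S_{M+1}$ acts, using higher blocks of an invariant generating partition.
The group fixes the nonnegative $\lambda$-eigenvector of the adjacency matrix.
Hence $C_{L,M}$ is $\lambda$-small unless $L=M=0$, and the claim follows from Theorem \ref{thm:putnam}.
\end{proof}

\subsection{$K$-theory}

Keep $g\colon Z\to X$ as in Lemma \ref{lem:cover}.
Let $T\subseteq X$ be the union of the stable sets along a periodic orbit, and put $G=R^u(X,\phi)|_T$.
The preimage $T_k\subseteq Z_k$ of $T$ is a finite union of stable sets, and we give it the corresponding topology.
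It is totally disconnected, proper over $T$, and equal to the $(k+1)$-fold fiber power of $T_0$.
By $u$-bijectivity, the map $R^u(Z_k)|_{T_k}\to G\times_TT_k$ is a continuous bijection of étale spaces over $T_k$.
So $G$ acts on $T_k$ and $G\ltimes T_k=R^u(Z_k)|_{T_k}$, as in \cite{PY3}.
Put $T_k^\circ=T_k\cap Z_k^\circ$.

\begin{lemm}\label{lem:small}
For $k\ge1$ and any subgroup $S\subseteq S_{k+1}$, the module $\bigoplus_pH_p(G\ltimes(T_k^\circ/S),\Z)$ is $\lambda$-small.
\end{lemm}

\begin{proof}
The finite group $S$ preserves the partial order in (S2), so distinct pieces in one orbit are incomparable.
By Lemma \ref{lem:pieces}, the space $T_k^\circ/S$ therefore has a finite filtration by closed sets, invariant under $G$ and $\phi$, whose successive differences are of the form $(T_k\cap W^u(Z'))/S'$.
Here $Z'\subseteq Z_k^\circ$ is a piece and $S'\subseteq S$ is its stabilizer.
An open invariant set and its complement give a long exact sequence in homology, so it suffices to treat one such difference.

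Let $T'\subseteq Z_k$ be the union of the stable sets of a nonempty finite set of periodic points of $Z'$, invariant under $\phi$ and $S'$.
Consider the étale groupoid of unstable equivalence on $T_k\sqcup T'$, restricted to the points in $W^u(Z')$.
Both $T_k\cap W^u(Z')$ and $T'\cap W^u(Z')$ are open in its unit space and meet every orbit.
The second set is $T'\cap Z'$ by (S2), which is a transversal for $R^u(Z')$.
The group $S'$ permutes the orbits freely, since distinct entries of a point of $Z_k$ are never unstably equivalent.
Dividing by $S'$, we get a $\phi$-equivariant Morita equivalence between $G\ltimes((T_k\cap W^u(Z'))/S')$ and $R^u(Z'/S')$.
By Theorem \ref{thm:comparison} the homology is $H^s_\bullet(Z'/S')$, which is $\lambda$-small because $h(Z')<h(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary} for $K^s_\bullet$]
Let $\cP$ be the space of probability measures on $T_0$ which are supported in a single fiber of $g$, with the weak topology.
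It is a $G$-space, and $\cP\to T$ is proper with simplices of bounded dimension as fibers.
The measures supported on at most $k+1$ points form a closed set, the image of the proper map $T_k\times\Delta^k\to\cP$.
This gives a finite invariant filtration of $\cP$ with successive differences
\[
\cP_0=T_0,\qquad\cP_k=(T_k^\circ\times\operatorname{int}\Delta^k)/S_{k+1}\quad(k\ge1).
\]
In particular $\cP$ is finite-dimensional.
So is $T$, being the image of $T_0$ under a proper map with fibers of bounded cardinality.

For every $p$, the map $G^{(p)}\times_T\cP\to G^{(p)}$ is a proper map of finite-dimensional spaces with contractible fibers.
By the Vietoris--Begle theorem and the Atiyah--Hirzebruch spectral sequence, it induces an isomorphism in $K$-theory with compact supports.
Theorem \ref{thm:ss}, applied to the mapping cone of $C_0(T)\to C_0(\cP)$, now gives
\[
K^s_\bullet(X,\phi)\simeq K_\bullet(G\ltimes C_0(\cP)).
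\]
Since $G$ is amenable, the filtration of $\cP$ gives six-term exact sequences.
It remains to show that $K_\bullet(G\ltimes C_0(\cP_k))$ is Perron with root $\lambda$ for $k=0$, and $\lambda$-small for $k\ge1$.

For $k=0$ this module is $K^s_\bullet(Z)$.
It is the limit of a spectral sequence with $E^2_{pq}=H^s_p(Z)\otimes K_q(\bC)$, and we have seen that $H^s_\bullet(Z)$ is Perron with root $\lambda$.
The claim follows because the differentials are $\Lambda$-linear and only finitely many columns are nonzero.

For $k\ge1$, put $C=T_k^\circ/S_{k+1}$, and let $\tilde C\to C$ be the double cover given by the alternating group.
We apply Theorem \ref{thm:ss} to the groupoid $G\ltimes C$ and the algebra $C_0(\cP_k)$.
A permutation acts on the $K$-theory of the open simplex by its sign.
So the coefficient module $K_q(C_0(\cP_k))$ is $C_c(\tilde C,\Z)/C_c(C,\Z)$ if $q\equiv k \bmod 2$, and zero otherwise.
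By Lemma \ref{lem:small} and the long exact sequence, the total homology with these coefficients is $\lambda$-small.
Hence so are the $K$-groups.
\end{proof}

\section{Smale spaces from contracting correspondences}\label{sec:correspondences}

By a \emph{model space} we mean a finite connected cube complex whose universal cover is a finite product of trees, with its piecewise Euclidean length metric.
We allow the one-point space.
Model spaces are aspherical, and their fundamental groups are torsion-free with the Haagerup property.

\begin{defi}
A \emph{contraction} from a model space $F$ to a model space $F'$ is a triple $(E,p,\iota)$, where $p\colon E\to F$ is a finite connected covering and $\iota\colon E\to F'$ is $\frac12$-Lipschitz for the lifted metric.
\end{defi}

Using the transfer of $p$, a contraction induces the map $\iota_*p^!$ in homology and in $K$-homology, and the map $p_!\iota^*$ in cohomology.
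Products of contractions are contractions.

Fix a torus $B=\bT^b$, $b\ge0$, and a finite directed graph with vertex set $V$.
Write $e^-$ and $e^+$ for the initial and terminal vertices of an edge $e$, and assume that every ordered pair of vertices, distinct or not, is joined by an edge.
Suppose that each vertex $v$ carries a model space $F_v$, and each edge $e$ carries a \emph{label}, consisting of a contraction $(E_e,p,\iota)$ from $F_{e^+}$ to $F_{e^-}$ and a contraction $(B_e,q,\kappa)$ from $B$ to $B$.

A sequence of points $x_n=(e_n,y_n,z_n)$ of $W=\bigsqcup_eE_e\times B_e$ is \emph{admissible} if
\[
e_n^+=e_{n+1}^-,\qquad p(y_n)=\iota(y_{n+1}),\qquad\kappa(z_n)=q(z_{n+1}).
\]
Along any path in the graph, the $y_n$ can be chosen backward and the $z_n$ forward by taking lifts.
Let $X\subseteq W^\Z$ be the compact space of bi-infinite admissible sequences, and let $\phi$ be the left shift.
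It is an inverse limit of finite unions of finite covers of the $F_v\times B$, so $\dim X\le b+\max_v\dim F_v$.

\begin{prop}\label{prop:smale}
The system $(X,\phi)$ is a mixing Smale space.
If $b=0$, its stable sets are totally disconnected.
\end{prop}

\begin{proof}
Take $\delta>0$ so small that balls of radius $4\delta$ in the $F_v$ and in $B$ lift isometrically to the universal covers.
Let $d_W$ be the maximum of the distances in the two coordinates, truncated at $\delta$, and equal to $\delta$ for different edges.
Put $d(x,x')=\sup_n2^{-|n|}d_W(x_n,x'_n)$.

Suppose that $d(x,x')<\delta$, so that $e_0=e_0'$.
We define $x''=[x,x']$ by
\[
(e''_n,y''_n)=(e_n,y_n)\quad(n\ge0),\qquad(e''_n,z''_n)=(e'_n,z'_n)\quad(n\le0),
\]
and by the following recursion.
For $n<0$, the point $y''_n$ is the unique lift of $\iota(y''_{n+1})$ within $\delta$ of $y'_n$.
For $n>0$, the point $z''_n$ is the unique lift of $\kappa(z''_{n-1})$ within $\delta$ of $z_n$.
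These distances are at least halved at each step.
The bracket is continuous, and its axioms follow from uniqueness of nearby lifts.
If $[x,x']=x'$, then $d_W(x_n,x'_n)\le\frac12d_W(x_{n-1},x'_{n-1})$ for $n\ge1$, whence $d(\phi x,\phi x')\le\frac12d(x,x')$.
The other contraction axiom is symmetric.
If $b=0$, a point in the local stable set of $x$ is determined by a sequence of finite choices of edges and lifts, so this set is totally disconnected.

For mixing, take $x,x'\in X$ and a large $m$, and put $l=\lfloor m/2\rfloor$.
Form the path which follows the edges of $x$ before time $l$ and those of $\phi^{-m}x'$ after time $l$.
Use the $y$-coordinates of $\phi^{-m}x'$ after time $l$, and choose any lift $y''_l$.
Join $p(y_{l-1})$ to $\iota(y''_l)$ by a path of length at most the diameter of the model space.
Lifting this path repeatedly gives $y''_n$ for $n<l$ with $d(y''_n,y_n)=O(2^{n-l})$.
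Define the $z$-coordinates symmetrically, starting with those of $x$.
As $m\to\infty$, the resulting points $x''$ tend to $x$, and $\phi^mx''$ tends to $x'$.
\end{proof}

Put $\mathsf h_v=H_\bullet(F_v)\otimes H^{-\bullet}(B)$, and let $\theta$ be the endomorphism of $\bigoplus_v\mathsf h_v$ obtained by summing the maps
\[
\iota_*p^!\otimes q_!\kappa^*\colon\mathsf h_{e^+}\to\mathsf h_{e^-}
\]
over all edges.
When $b=0$, define $\theta$ on the sum of the $K$-homology groups $K_\bullet(F_v)$ in the same way.
For a self-similar group, the second formula below corresponds to the inductive limit description in \cite{Nek09}; see also \cite[Section 6.2]{PY2}.

\begin{theo}\label{thm:computation}
There is an isomorphism of graded $\Lambda$-modules $H^s_\bullet(X,\phi)\simeq\varinjlim(\bigoplus_v\mathsf h_v,\theta)$.
If $b=0$, we also have $K^s_\bullet(X,\phi)\simeq\varinjlim(\bigoplus_vK_\bullet(F_v),\theta)$.
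\end{theo}

\begin{proof}
\emph{Step 1: an étale model.}
For each $v$ fix an admissible sequence $(e_n,y_n)_{n\ge0}$ with $e_0^-=v$; one exists by compactness.
Take $o_v=\iota(y_0)$ as the base point of $F_v$, and let $\Gamma$ be the disjoint union of the groups $\Gamma_v=\pi_1(F_v,o_v)$.
Let $P$ be the compact space of admissible sequences $(x_n)_{n<0}$ for which $p(y_{-1})$ is a base point.
Any element of $P$ extends to a point of $X$, by appending one of the fixed sequences and choosing lifts $z_n$.
Forgetting the coordinates $n\ge0$ maps the local stable set of this point homeomorphically onto an open subset of $P$.
Hence the relation $d_W(x_n,x'_n)\to0$ ($n\to-\infty$) defines an étale groupoid $G$ over $P$ which is Morita equivalent to $R^u(X,\phi)$.

\emph{Step 2: approximation by transformation groupoids.}
Let $x=(x_n)_{n<0}$ be admissible, and let $\gamma$ be a path starting at $p(y_{-1})$.
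Lift $\gamma$ to a path starting at $y_{-1}$, apply $\iota$, lift the result to a path starting at $y_{-2}$, and so on.
Replacing each $y_n$ by the end point of its path, we get an admissible sequence $\gamma x$.
It depends only on the homotopy class of $\gamma$, and is backward asymptotic to $x$ because lengths are at least halved at each step.
In particular $\Gamma$ acts on $P$.

For each edge $e$ and each $y\in E_e$ over the base point, fix a path $\ell_y$ from $\iota(y)$ to $o_{e^-}$.
Define $\sigma\colon P\to P$ by deleting $x_{-1}$, reindexing, and applying $\ell_{y_{-1}}$.
This is a surjective local homeomorphism.
If a loop $\gamma$ lifts to a path $\tilde\gamma$ from $y=y_{-1}$ to $y'$, then
\[
\sigma(\gamma x)=\gamma|_y\,\sigma(x),\qquad\gamma|_y=\ell_{y'}\,\iota(\tilde\gamma)\,\ell_y^{-1}.
\]
So $\sigma$ extends to an étale endomorphism $(\gamma,x)\mapsto(\gamma|_y,\sigma x)$ of $G_0=\Gamma\ltimes P$.
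Let
\[
G_n=\{(x',\gamma,x)\mid\sigma^nx'=\gamma\sigma^nx\}
\]
be the pullback of $G_0$ along $\sigma^n$, which is Morita equivalent to $G_0$.
The endomorphism $\sigma$ gives étale homomorphisms $G_n\to G_{n+1}$ that are the identity on $P$.

We claim that $G=\varinjlim G_n$.
The maps $G_n\to G$, $(x',\gamma,x)\mapsto(x',x)$, are local homeomorphisms, because on small sets with constant $\gamma$ they give the holonomies defined by the bracket.
If $(x',x)\in G$, then $d_W(x_j,x'_j)<\delta$ for all $j<-n$, for some $n$.
For these $j$ the edges agree, and so do the $z_j$, by forward contraction.
The $y_j$ are related by lifting a short geodesic.
Thus $(x',x)$ comes from $G_n$.
Finally, if $\gamma x=x$, the successive lifts of $\gamma$ are loops whose lengths tend to zero, so they are eventually null-homotopic.
Hence two arrows of $G_n$ with the same image in $G$ agree in a later $G_{n'}$, and the claim follows.

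Choose a bounded c-soft resolution of $\Z$ by $G$-sheaves, and use it for all the $G_n$.
By the claim, the complex of compactly supported sections on the nerve of $G$ is the inductive limit of those for the $G_n$, under summation along fibers.
Therefore
\begin{equation}\label{eq:first-limit}
H_\bullet(G,\Z)\simeq\varinjlim\bigl(H_\bullet(G_0,\Z),\sigma_*\bigr).
\end{equation}
The map $\sigma$ agrees with $\phi^{-1}$ up to a continuous family of unstable equivalences, and it induces the Morita equivalences $G_{n+1}\to G_n$ used in this identification.
So \eqref{eq:first-limit} is $\Lambda$-linear.

\emph{Step 3: finite words.}
For $k\ge1$ let $P_k$ be the space of admissible words $(x_n)_{-k\le n<0}$ with $p(y_{-1})$ a base point, and put $P_0=V\times B$.
These are compact $\Gamma$-spaces of dimension $b$.
Let $r\colon P_{k+1}\to P_k$ delete the leftmost entry, and let $\sigma\colon P_{k+1}\to P_k$ be defined as before.
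For $k=0$ this means $r(e,y,z)=(e^+,\kappa(z))$ and $\sigma(e,y,z)=(e^-,q(z))$.
Then $P=\varprojlim(P_k,r)$, the maps $r$ are equivariant, the maps $\sigma$ are coverings, and the squares $r\sigma=\sigma r$ are cartesian.

Put $J_k=H_\bullet(\Gamma\ltimes P_k,\Z)$.
We get maps $r^*\colon J_k\to J_{k+1}$ and $\sigma_*\colon J_{k+1}\to J_k$, which commute by base change.
Continuity of \v Cech cohomology and the spectral sequences $H_i(\Gamma,H^j(P_k))\Rightarrow H_{i-j}(\Gamma\ltimes P_k,\Z)$ give $H_\bullet(G_0,\Z)=\varinjlim(J_k,r^*)$.
The map $J_0\to H_\bullet(G_0,\Z)$ intertwines $\sigma_*r^*$ and $\sigma_*$, and induces an isomorphism of the stationary limits.
Indeed, $\sigma_*^k$ carries $J_k$ into $J_0$, and $(r^*)^ka=0$ implies $(\sigma_*r^*)^ka=0$.

Finally, $\Gamma\ltimes P_0=\bigsqcup_v\Gamma_v\times B$, while $\Gamma\ltimes P_1$ is equivalent to $\bigsqcup_e\pi_1(E_e)\times B_e$.
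The cohomology of a torus is free, so the Künneth formula gives $J_0=\bigoplus_v\mathsf h_v$, and on the summand of an edge we have $r^*=p^!\otimes\kappa^*$ and $\sigma_*=\iota_*\otimes q_!$.
Thus $\sigma_*r^*=\theta$, and Theorem \ref{thm:comparison} gives the first assertion.

\emph{Step 4: $K$-theory.}
Let $b=0$.
Summation along fibers gives $*$-homomorphisms $C_c(G_n)\to C_c(G_{n+1})$ with inductive limit $C_c(G)$.
For the full C$^*$-algebras we therefore have $C^*(G)=\varinjlim C^*(G_n)$, and similarly $C^*(G_0)=\varinjlim C^*(\Gamma\ltimes P_k)$.
The argument of Steps 2 and 3 gives
\[
K^s_\bullet(X,\phi)\simeq\varinjlim\Bigl(\bigoplus_vK_\bullet(C^*(\Gamma_v)),\sigma_*r^*\Bigr).
\]
An edge $e$ contributes restriction to the finite index subgroup $\pi_1(E_e)$, followed by the homomorphism induced by $\iota$.
The assembly maps $K_\bullet(F_v)\to K_\bullet(C^*(\Gamma_v))$ are isomorphisms \cite{HK}.
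They are natural for homomorphisms, and they carry $p^!$ to restriction, because the direct image of the Mishchenko bundle of $E_e$ is that of $F_{e^+}$ with restricted scalars.
So $\sigma_*r^*$ again corresponds to $\theta$.
\end{proof}

\section{Realization of homology and $K$-groups}\label{sec:realization}

\subsection{Building blocks}

We now list a few \emph{basic contractions}.
Between any two model spaces there is the \emph{trivial} one, with $p=\id$ and $\iota$ constant.
It induces the map $\varepsilon$ which is the identity of $\Z$ in degree zero and kills the reduced groups.

On the circle, let $c_\pm$ be given by $p(z)=z^2$ and $\iota(z)=z^{\pm1}$.
On $H_0\oplus H_1$, and on $H^0\oplus H^1$, it acts as $\diag(2,\pm1)$.
Using the same symbols for the induced maps, we have
\begin{equation}\label{eq:circle}
c_+-2\varepsilon=\pi,\qquad c_++c_-+\varepsilon=5\varepsilon,
\end{equation}
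where $\pi$ is the projection onto $H_1$, respectively $H^1$.

The next lemma is our source of torsion.

\begin{lemm}\label{lem:moore}
For each $m\ge2$ there is a two-dimensional model space $Q_m$ with $H_1(Q_m)=\Z\oplus\Z/m$ and $H_2(Q_m)=0$, and there are contractions $d_0,d_+,d_-$ from $Q_m$ to itself which act on $H_0\oplus H_1=\Z\oplus\Z\oplus\Z/m$ by
\[
d_0=\diag\bigl((m+1)^2,m+1,1\bigr),\qquad d_\pm=\diag\bigl((m+1)^2,\pm(m+1),0\bigr).
\]
\end{lemm}

\begin{proof}
Let $\Theta$ be the graph with two vertices $u,w$ and edges $a_i$, $i\in\Z/m$, from $u$ to $w$.
Define a covering $p\colon\Theta'\to\Theta$ of degree $m+1$, with vertices $u_*,u_i$ and $w_*,w_i$, as follows.
The lifts of $a_i$ run from $u_*$ to $w_i$, from $u_i$ to $w_*$, and from $u_j$ to $w_j$ for $j\ne i$.
Define $\iota\colon\Theta'\to\Theta$ by $\iota(u_*)=u$ and $\iota(w_*)=w$, by sending $w_i$ and $u_i$ to the points of $a_i$ at distance $\frac13$ and $\frac23$ from $u$, and by mapping each edge linearly onto a segment of length $\frac13$.
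On chains,
\[
\iota_*p^!(a_i)=a_i-\sum_j(\text{middle third of }a_j).
\]
Hence $\iota_*p^!$ is the identity on $H_1(\Theta)=\{\sum n_ia_i\mid\sum n_i=0\}$.

The rotation $\varrho\colon i\mapsto i+1$ acts on both graphs and commutes with $p$ and $\iota$.
Put
\[
Q_m=\frac{\Theta\times\R}{(x,s)\sim(\varrho x,s+1)},\qquad Q'=\frac{\Theta'\times\R}{(x,s)\sim(\varrho x,s+m+1)}.
\]
On $H_1(\Theta)$ the map $1-\varrho$ is injective with cokernel $\Z/m$.
The Wang sequence gives the stated homology, with the free part of $H_1$ generated by the circle $\gamma=\{u\}\times\R/\Z$.

Since $\varrho^{m+1}=\varrho$, the map $p\times\id$ induces a covering $Q'\to Q_m$ of degree $(m+1)^2$.
We define $d_0$ and $d_\pm$ by this covering and the $\frac13$-Lipschitz maps
\[
(x,s)\mapsto\Bigl(\iota x,\frac{s}{m+1}\Bigr),\qquad(x,s)\mapsto\Bigl(u,\frac{\pm s}{m+1}\Bigr).
\]
The preimage of $\gamma$ consists of a circle through $u_*$ and a circle through all the $u_i$.
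The first map sends them to loops homotopic to $\gamma$ and $\gamma^m$, as one sees by sliding $\iota(u_i)$ to $u$ along $a_i$.
The second sends them to $\gamma^{\pm1}$ and $\gamma^{\pm m}$.
The preimage of a fiber $\Theta$ consists of $m+1$ fibers $\Theta'$.
So $d_0$ acts on $\Z/m$ by $m+1=1$, while $d_\pm$ collapses these fibers.
\end{proof}

Writing $\pi$ for the projection onto $\Z/m$, we obtain the analogue of \eqref{eq:circle}:
\begin{equation}\label{eq:moore}
d_0-d_+=\pi,\qquad m(d_0+d_++2d_-)+\varepsilon=\bigl(4m(m+1)^2+1\bigr)\varepsilon.
\end{equation}

Now let $F$ be $\bT^a$ or $Q_m\times\bT^a$, and let $B=\bT^b$.
Then $\mathsf h=H_\bullet(F)\otimes H^{-\bullet}(B)$ is the tensor product of the groups of the individual factors.
Call an \emph{elementary projection} on $\mathsf h$ a tensor product of maps $\varepsilon$ and $\pi$ with at least one factor $\pi$.
We keep writing $\varepsilon$ for $\varepsilon\otimes\dots\otimes\varepsilon$.
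If $F=\bT^a$, there is an elementary projection with image $\Z$ in any degree $k\ne0$ with $-b\le k\le a$.
If $F=Q_m\times\bT^a$, there is one with image $\Z/m$ in any degree $k$ with $1-b\le k\le a+1$.

\begin{lemm}\label{lem:labels}
For each elementary projection $\Pi$ there is a positive integer $C$ with the following property.
For every $n\in\Z$ there is a finite family of labels, each a product of basic contractions, whose induced maps on $\mathsf h$ add up to $n\Pi+C|n|\varepsilon$.
\end{lemm}

\begin{proof}
Let $\ell$ run over the finitely many products of basic contractions.
Tensoring the first identities of \eqref{eq:circle} and \eqref{eq:moore} with copies of $\varepsilon$, we get $\Pi=\sum_\ell a_\ell\ell$ with $a_\ell\in\Z$.
Tensoring the second identities, we get $C\varepsilon=\sum_\ell b_\ell\ell$ with all $b_\ell$ positive integers.
After scaling we may assume $b_\ell\ge|a_\ell|$.
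Take $na_\ell+|n|b_\ell$ copies of $\ell$.
\end{proof}

When $b=0$, the same family of labels has the same effect on $K_\bullet(F)$.
Indeed, for $\bT$ and $Q_m$ the group $K_0$ is generated by a point, and $K_1\simeq H_1$ is generated by oriented circles, on which both transfers take preimages.
So the basic contractions act by the same matrices, and the Künneth isomorphism for a product with circles respects products of maps and of transfers.

\subsection{The range of the groups}

\begin{theo}\label{thm:realization}
Let $M$ be a $\Z$-graded Perron module.
There are $N\ge1$ and an infinite mixing Smale space $(X,\phi)$ with $H^s_\bullet(X,\phi)\simeq M^{(N)}$.
If $M_k=0$ for $k<0$ and $M_0$ is torsion-free, we can also arrange that the stable sets are totally disconnected and $K^s_i(X,\phi)\simeq\bigoplus_jM^{(N)}_{i+2j}$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:split} we may assume that $M_k=M_k'\oplus\Tor M_k$, with $t$ trivial on the torsion.
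Let $\lambda$ be the root.
For $k\ne0$ write $M'_k=\varinjlim(\Z^{r_k},C_k)$.
There is $1<\rho<\lambda$ such that the entries of all the $C_k^N$ are $O(\rho^N)$.
Choose $a,b\ge0$ such that $M'_k$ vanishes outside $[-b,a]$ and $\Tor M_k$ vanishes outside $[1-b,a+1]$.
Decompose each $\Tor M_k$ into cyclic groups.

Let $V$ be a finite set, large enough for Lemma \ref{lem:positive} to apply to $M_0'$ with $n=|V|$.
We also require that it contain disjoint subsets $V_k$ of size $r_k$ for $k\ne0$, and one further vertex for each cyclic summand.
If $v$ belongs to a summand $\Z/m$ of $\Tor M_k$, put $F_v=Q_m\times\bT^a$, and choose an elementary projection $\Pi_v$ with image $\Z/m$ in degree $k$.
For all other vertices put $F_v=\bT^a$.
Whenever $r_k>0$, choose an elementary projection $\Pi_k$ for $\bT^a$ with image $\Z$ in degree $k$.

We add edges in two rounds.
For $u,v\in V_k$, add edges from $u$ to $v$ with the labels given by Lemma \ref{lem:labels} for $\Pi_k$ and the integer $(C_k^N)_{uv}$.
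At each vertex $v$ belonging to a cyclic summand, add loops with the labels given by the same lemma for $\Pi_v$ and the integer $1$.
So far the edges from $u$ to $v$ contribute $n_{uv}\varepsilon$ to $\theta$ besides the desired multiple of a projection, where $0\le n_{uv}=O(\rho^N)$.

Now take $N$ so large that the matrix $A_N$ of Lemma \ref{lem:positive} satisfies $(A_N)_{uv}>n_{uv}$ for all $u,v$.
Add $(A_N)_{uv}-n_{uv}$ edges from $u$ to $v$ with trivial labels.
Every ordered pair of vertices is then joined by an edge, so Proposition \ref{prop:smale} gives a mixing Smale space $X$.
Since $\varepsilon$ is orthogonal to the elementary projections, we have decompositions
\[
\bigoplus_v\mathsf h_v=\Z^V\oplus\bigoplus_{k\ne0}\Z^{V_k}\oplus\Tor M\oplus R,\qquad\theta=A_N\oplus\bigoplus_{k\ne0}C_k^N\oplus\id\oplus0,
\]
for some graded group $R$, with $\Z^V$ in degree $0$ and $\Z^{V_k}$ in degree $k$.
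Theorem \ref{thm:computation} gives $H^s_\bullet(X,\phi)\simeq M^{(N)}$.
The space is infinite because $\lambda>1$.

Under the additional assumption we can take $b=0$.
The remaining claims then follow from Proposition \ref{prop:smale}, Theorem \ref{thm:computation}, and the remark after Lemma \ref{lem:labels}.
\end{proof}

\begin{coro}\label{cor:K}
For every $\Z/2$-graded Perron module $M$ there are $N\ge1$ and an infinite mixing Smale space of dimension at most $3$, with totally disconnected stable sets, such that $K^s_\bullet(X,\phi)\simeq M^{(N)}$.
\end{coro}

\begin{proof}
Split off the torsion of $M_0$ by Lemma \ref{lem:split}.
Place $M_0/\Tor M_0$, $M_1$, and $\Tor M_0$ in degrees $0$, $1$, and $2$.
The preceding proof applies with $a=1$ and $b=0$, so all model spaces have dimension at most $3$.
\end{proof}

\begin{coro}\label{cor:groups}
Theorem \ref{thm:A} holds.
\end{coro}

\begin{proof}
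The conditions are necessary by Theorem \ref{thm:necessary} and Lemma \ref{lem:positive}.
Conversely, assume them and write $H_0=D\oplus\Tor H_0$, where $D$ is a Krieger group.
Give each $H_k$, $k\ne0$, any stationary module structure.
Let $t$ act trivially on $\Tor H_0$, and on $D$ by a power of its usual automorphism.
For a large enough power this is a Perron module, and Theorem \ref{thm:realization} applies.
\end{proof}

\subsection{The range of the C$^*$-algebras}\label{sec:algebras}

Let $(X,\phi)$ be infinite and mixing, put $\lambda=e^{h(X)}$, and let $G$, $T$, $T_0$, and $Z$ be as in Section \ref{sec:restrictions}.
The algebra $C^*(G)$ is separable, simple, and satisfies the UCT \cite{PS}.
It has finite nuclear dimension \cite{DS} and contains a nonzero projection \cite{DGY}.
Since $G$ is principal, its densely defined lower semicontinuous traces correspond to invariant Radon measures on $T$.
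The Bowen measure gives such a trace $\tau$, with $\tau\circ t=\lambda\tau$ on $K_0$ \cite{Put96}.
In particular $\tau(K_0)$ is dense in $\R$, so the algebra is not elementary.

This trace is unique up to a scalar, as in \cite{BM}.
Indeed, an invariant measure on $T$ lifts to one on $T_0$ by distributing mass uniformly over each fiber.
Lemma \ref{lem:cover}, applied to the inverse of the dynamics on $Z$, gives an $s$-bijective map from a mixing shift of finite type onto $Z$.
It identifies stable sets and preserves unstable equivalence.
For a mixing shift of finite type, uniqueness of the invariant measure is the Perron--Frobenius theorem.

Consequently, any nonzero unital corner of $C^*(G)\otimes\cK$ is classifiable with a unique tracial state.
For such algebras a class in $K_0$ is represented by a nonzero projection exactly when its trace is positive \cite{Win,Ror}.
Two of them are isomorphic if there is an isomorphism of their $K$-groups which preserves the class of the unit and the trace \cite{GLN,EGLN,TWW}.

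\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly (2) implies (1).

Assume (1), and let $A_0$ be a corner as above.
By Theorem \ref{thm:necessary} and Lemmas \ref{lem:split} and \ref{lem:positive}, the group $K_1(A_0)$ is stationary, and for some $N$ the module $K_0(A_0)^{(N)}$ is the sum of a finite group and the module $D$ of a positive matrix.
Both $\tau$ and $\tau_D$ are nonzero eigenfunctionals for the simple eigenvalue $\lambda^N$, so they are proportional.
Composing with $-\id$ if necessary makes the factor positive.
This proves (3).

Assume (3).
As in Corollary \ref{cor:groups}, we make $K_\bullet(A_0)$ into a Perron module for which $\tau$ is an eigenfunctional for the root.
Corollary \ref{cor:K} gives a space $X$ as in (2), and an isomorphism $K_\bullet(A_0)^{(N)}\simeq K^s_\bullet(X,\phi)$.
By Theorem \ref{thm:necessary} the root of this module is $e^{h(X)}$.
So, after a possible change of sign, the isomorphism matches the two traces up to a positive factor.
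The image of $[1]$ is then represented by a projection in $C^*(G)\otimes\cK$, and the corresponding corner is isomorphic to $A_0$ by classification.
This corner is full, which proves (2).
\end{proof}

\section{Zeta functions}\label{sec:zeta}

We write $o_n(X)$ for the number of orbits of length $n$ in a dynamical system $X$, and $\zeta_X(z)=\prod_n(1-z^n)^{-o_n(X)}$.

\subsection{Gluing two subshifts}

\begin{prop}\label{prop:gluing}
Let $\cG$ be a primitive graph containing two disjoint copies $\cH^0,\cH^1$ of an irreducible graph $\cH$.
Then the edge shift $\Sigma_\cG$ admits an at most two-to-one $s$-bijective factor map onto a mixing Smale space $X$ with $o_n(X)=o_n(\Sigma_\cG)-o_n(\Sigma_\cH)$ for all $n$.
\end{prop}

To get a local product structure on the quotient, we have to match the paths entering $\cH^0$ with those entering $\cH^1$.
The dimension group lets us do this, as follows.

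Let $\Omega_v$ be the Cantor set of left-infinite paths in $\cG$ ending at $v$.
A clopen set $U\subseteq\Omega_v$ has a class $[U]$ in $D=D^s(\Sigma_\cG)$, and appending an edge gives $[Ue]=t^{-1}[U]$.
The functional $\tau=\tau_D$ has dense range, is positive on nonempty clopen sets, and satisfies $\tau\circ t=\lambda\tau$, where $\log\lambda=h(\Sigma_\cG)$.
We need two standard consequences of primitivity and the inductive limit description of $D$ \cite{Kri80}.
If $0<\tau(\nu)<\tau[U]$, then $\nu$ is the class of a clopen subset of $U$.
If $[U]=[U']$, then for all large $m$ there is a bijection $U\to U'$ which changes only the last $m$ edges, in a way depending only on them.

Write $a^i$ and $e^i$ for the copies in $\cH^i$ of a vertex $a$ and an edge $e$ of $\cH$.
A family of clopen sets $N_a\subseteq\Omega_{a^i}$ is \emph{absorbing} for $\cH^i$ if it contains all left-infinite paths in $\cH^i$, and $N_{e^-}e^i\subseteq N_{e^+}$ for every edge $e$ of $\cH$.
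Its \emph{rim} is the family
\[
R_a=N_a\setminus\bigsqcup_{e^+=a}N_{e^-}e^i.
\]
Thus $[R]=\partial[N]$, where $(\partial\nu)_a=\nu_a-t^{-1}\sum_{e^+=a}\nu_{e^-}$ for a family $\nu=(\nu_a)$ in $D$.

\begin{lemm}\label{lem:absorbing}
There are absorbing families $N^0$ for $\cH^0$ and $N^1$ for $\cH^1$ with $[N^0_a]=[N^1_a]$ for all $a$.
\end{lemm}

\begin{proof}
Removing clopen sets $R'_a\subseteq R_a$ from an absorbing family leaves an absorbing family, with rim $(R_a\setminus R'_a)\cup\bigcup_{e^+=a}R'_{e^-}e^i$.
Start with $N^i_a=\Omega_{a^i}$.
Some set in its rim is nonempty, since some edge outside $\cH^i$ ends in $\cH^i$.
By repeatedly removing proper nonempty parts of the rim, and using irreducibility of $\cH$, we can make all sets in the rim nonempty.
Then both vectors $\tau[N^i]$ have positive entries and lie in the open convex cone
\[
\mathcal C=\Bigl\{\xi\Bigm|\xi_a>\lambda^{-1}\sum_{e^+=a}\xi_{e^-}\text{ for all }a\Bigr\}.
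\]
Approximating a small multiple of $\tau[N^0]$, choose a family $\nu$ in $D$ with $\tau(\nu)\in\mathcal C$ and $\tau(\nu)<\tau[N^i]$ entrywise for both $i$.

Fix $i$.
The segment from $\tau[N^i]$ to $\tau(\nu)$ is a compact subset of $\mathcal C$.
Subdivide it finely and approximate the intermediate points, using density of $\tau(D)$.
This gives families $[N^i]=\nu^0,\nu^1,\dots,\nu^l=\nu$ with
\[
0<\tau(\nu^j-\nu^{j+1})<\tau(\partial\nu^j)
\]
entrywise.
An absorbing family of class $\nu^j$ can therefore be reduced to one of class $\nu^{j+1}$ by removing part of its rim.
After $l$ steps we reach the class $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
Take $N^0,N^1$ from the lemma.
Their rims satisfy $[R^0_a]=[R^1_a]$.
Choose $m\ge1$ and bijections $\mu_a\colon R^0_a\to R^1_a$ involving only the last $m$ edges, such that membership in each $N^i_a$ and $R^i_a$ also depends only on the last $m$ edges.

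Let $W_i\subseteq\Sigma_\cG$ be the set of paths that eventually stay in $\cH^i$.
For $x\in W_i$, consider the integers $n$ such that $x_{[n,\infty)}$ lies in $\cH^i$ and $x_{(-\infty,n)}$ lies in $N^i$.
They form a nonempty set closed under $n\mapsto n+1$, whose infimum we call the \emph{entry time} of $x$.
It is $-\infty$ exactly when $x$ lies entirely in $\cH^i$.
It equals $n\in\Z$ exactly when $x_{[n,\infty)}$ lies in $\cH^i$ and $x_{(-\infty,n)}$ lies in $R^i$.

Define $f\colon W_0\to W_1$ by replacing each edge $e^0$ by $e^1$ from the entry time $n$ onward and, if $n$ is finite, applying the appropriate $\mu_a$ to $x_{(-\infty,n)}$.
This is a bijection which preserves entry times and commutes with the shift.
Moreover,
\begin{equation}\label{eq:memory}
f(x)_{[j,\infty)}\text{ depends only on }x_{[j-m,\infty)},
\end{equation}
because the latter determines whether the entry time is at most $j$, and determines it exactly if it is not.
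The same holds for $f^{-1}$.
Let $\cE$ be the union of the diagonal and the graphs of $f$ and $f^{-1}$.
It is an equivalence relation with classes of size at most two.

\emph{The relation $\cE$ is a shift of finite type.}
Suppose that every block of length $4m+1$ of $(x,y)$ occurs in $\cE$, and that $x_j\ne y_j$.
By symmetry we may assume that on $[j-2m,j+2m]$ the pair agrees with some $(x',f(x'))$.
The entry time $n$ of $x'$ is then at most $j+m$.
So $(x_l,y_l)$ has the form $(e^0,e^1)$ for $j+m\le l\le j+2m$.
Repeating the argument at $j+m,j+2m,\dots$, and using that consecutive intervals overlap, we see that it has this form for all $l\ge j+m$.
If there are disagreements arbitrarily far to the left, it has this form for all $l$, and $y=f(x)$.
Otherwise take $j$ to be the first disagreement.
Then $n\ge j$, since $n<j$ would give a disagreement at $j-1$.
So $[n-m,n)$ lies within our block, $x$ has entry time $n$, and again $y=f(x)$.

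In particular $\cE$ is closed.
Let $\pi\colon\Sigma_\cG\to X=\Sigma_\cG/\cE$ be the quotient map, let $\phi$ be the induced homeomorphism, and fix a metric on $X$.
By compactness, for every $K$ there is $\delta_K>0$ such that $d(\pi x,\pi y)<\delta_K$ forces $(x,y)$ to agree with an element of $\cE$ on $[-K,K]$.
Taking $K=2m$ shows that $\phi$ is expansive, as in \cite{Fri87}.

\emph{The quotient has local product structure.}
Given $\epsilon>0$, choose $K$ such that paths which agree on $[-K,K]$ have images within $\epsilon/2$.
Suppose that $d(\pi x,\pi y)<\delta_{K+m}$, and let $(x',y')\in\cE$ agree with $(x,y)$ on $[-K-m,K+m]$.
Let $y''$ have the past of $y$ and the future of $y'$.
It agrees with $y'$ on $[-K-m,\infty)$.
By \eqref{eq:memory}, there is $x''$ with $(x'',y'')\in\cE$ which agrees with $x'$ on $[-K,\infty)$; if $x'=y'$ we take $x''=y''$.
Let $w$ have the past of $x''$ and the future of $x$.
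Then the forward orbit of $\pi w$ stays within $\epsilon/2$ of that of $\pi x$.
Its backward orbit stays within $\epsilon/2$ of that of $\pi x''=\pi y''$, hence within $\epsilon$ of that of $\pi y$.

By (S1), $X$ is a Smale space, and it is mixing as a factor of $\Sigma_\cG$.
The points $x$ and $f(x)$ are never stably equivalent, so $\pi$ is $s$-resolving, hence $s$-bijective.
Finally, every periodic point of $X$ lifts to a periodic point, and the periodic points of $W_i$ lie entirely in $\cH^i$.
So the only effect of $\pi$ on periodic orbits is to identify the two copies of each orbit of $\Sigma_\cH$.
\end{proof}

\subsection{The range of the zeta function}\label{sec:zeta-proof}

We use three results from symbolic dynamics.
\begin{itemize}
\item Let $F(z)=\prod_i(1-\lambda_iz)\in\Z[z]$, with $\lambda_1>|\lambda_i|$ for $i\ne1$.
If $\sum_{j\mid n}\mu(n/j)\sum_i\lambda_i^j\ge0$ for all $n$, where $\mu$ is the M\"obius function, then $F(z)=\det(1-zA)$ for a primitive integer matrix $A$ \cite{KOR}.
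\item A subshift $Y$ embeds into a mixing shift of finite type $\Sigma$ if $h(Y)<h(\Sigma)$ and $o_n(Y)\le o_n(\Sigma)$ for all $n$ \cite{Kri82}.
\item If an edge shift $\Sigma_{\cH'}$ embeds into a shift of finite type $\Sigma$, then $\Sigma$ is conjugate to the edge shift of a graph containing $\cH'$. This is Nasu's masking lemma \cite[Section 10.2]{LM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Necessity is classical, with rationality due to Manning \cite{Man}.
It also follows from Theorems \ref{thm:putnam} and \ref{thm:necessary}.

Conversely, let $\zeta$ satisfy the conditions.
By Fatou's lemma on rational power series with integer coefficients,
\[
\zeta(z)=\frac{\prod_j(1-\beta_jz)}{(1-\lambda z)\prod_i(1-\alpha_iz)}
\]
with numerator and denominator in $\Z[z]$.
Choose $\rho$ with $\max(1,|\alpha_i|,|\beta_j|)<\rho<\lambda$.
M\"obius inversion gives $no_n\sim\lambda^n$.
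Take $L$ so large that $c=\lceil\rho^L\rceil$ satisfies
\[
c\ge4,\qquad\sum_j|\beta_j|^L\le\frac c2,\qquad3Lc\le\lambda^L,
\]
and that $no_n\ge\lambda^n/2$ for all $n\ge L$.

The polynomial $F(z)=(1-cz)\prod_j(1-\beta_j^Lz)$ has integer coefficients.
The $k$-th power sum of its inverse roots lies between $c^k/2$ and $3c^k/2$.
As $c\ge4$, we have $c^k/2\ge\frac32\sum_{1\le j<k}c^j$.
So $F(z)=\det(1-zC)$ for a primitive matrix $C$.
Let $\cH$ be the graph of $C$ with each edge subdivided into $L$ edges.
It is irreducible, has entropy $\frac1L\log c<\log\lambda$, and $\zeta_{\Sigma_\cH}(z)=1/F(z^L)$.
All its orbits have length divisible by $L$, and
\begin{equation}\label{eq:room}
o_{Lk}(\Sigma_\cH)\le\frac{3c^k}{2k}\le\frac{\lambda^{Lk}}{2Lk}\le o_{Lk}.
\end{equation}

Since $1-\beta_jz$ divides $1-\beta_j^Lz^L$, the integral power series
\[
\frac{F(z^L)}{\zeta(z)}=\prod_n(1-z^n)^{o_n+o_n(\Sigma_\cH)}
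\]
is a polynomial.
It has $\lambda$ as a simple inverse root, the other inverse roots have smaller modulus, and the exponents on the right are nonnegative.
So there is a mixing shift of finite type $\Sigma$ of entropy $\log\lambda$ with $o_n(\Sigma)=o_n+o_n(\Sigma_\cH)$.
By \eqref{eq:room}, the disjoint union of two copies of $\Sigma_\cH$ embeds into $\Sigma$.
By the masking lemma, after discarding edges that lie on no bi-infinite path, $\Sigma$ is the edge shift of a primitive graph containing two disjoint copies of $\cH$.

Proposition \ref{prop:gluing} now gives an infinite mixing Smale space $X$ with $o_n(X)=o_n$ for all $n$.
Its stable sets are homeomorphic to those of $\Sigma$, hence totally disconnected.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exem}
The group $\Z^r$ is a Krieger group exactly when $r\ge2$.
So a finitely generated graded abelian group is the stable homology of an infinite mixing Smale space if and only if its degree zero part has rank at least two.
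Likewise, for any $k\ne0$ and any finite abelian group $T$, there is a mixing Smale space with $H^s_0=\Z[1/2]$, $H^s_k=T$, and no other homology.
\end{exem}

\begin{exem}
By Theorem \ref{thm:B}, if the algebra of an infinite mixing Smale space has $K_1=0$ and torsion-free $K_0$, then it is stably isomorphic to the algebra of a mixing shift of finite type.
So Smale spaces give no new simple AF algebras.
On the other hand, the monotracial classifiable algebra with $K_0=\Z[1/2]\subseteq\R$ and a prescribed countable group $K_1$ comes from a mixing Smale space precisely when $K_1$ is stationary.
This includes $K_1=\Z[1/3]\oplus\Z/5$.
It excludes $K_1=\mathbb Q$ and all infinite torsion groups, although these have finite rank.
\end{exem}

\begin{exem}
Changing finitely many of the $o_n$ only affects zeros and poles of $\zeta$ on the unit circle.
By Theorem \ref{thm:C}, we may therefore replace finitely many orbit counts of an infinite mixing Smale space by arbitrary nonnegative integers.
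For instance, $(1-z)/(1-z-z^2)$ is the zeta function of a mixing Smale space which has no fixed point, and as many orbits of every other length as the golden mean shift.
\end{exem}

\begin{exem}
Let $M_0=\Z[1/2]$ with $t=2$, and $M_1=\Z^3$ with $t=1$.
This is a Perron module, but the Lefschetz formula would give $-1$ fixed points.
So one cannot take $N=1$ in Theorem \ref{thm:realization}.
It would be interesting to know whether $N=1$ is possible whenever all the orbit counts predicted by the Lefschetz formula are nonnegative.
\end{exem}

\end{document}
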